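\documentclass[11pt]{amsart}
\usepackage{amssymb,euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\bR{\mathbb{R}}
\def\cA{\EuScript{A}}
\def\cG{\EuScript{G}}
\def\cL{\EuScript{L}}
\def\cM{\EuScript{M}}
\def\e{\varepsilon}
\def\dimH{\dim_{\rm H}}

\begin{document}

\title[Lyapunov spectrum via doubling scales]{Lyapunov spectrum for rational maps\\ via doubling scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gelfert, Przytycki, Rams, and Rivera-Letelier that expresses the Lyapunov spectrum of an arbitrary rational map through the hidden pressure. The proof is based on the time a small disk needs to reach large scale. At scales where halving the disk increases this time by a bounded amount, the rescaled iterates lie in a compact family of non-constant maps. This replaces conformal measures, tree pressure, and Pesin theory, and it treats exceptional and non-exceptional maps alike.
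\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f\colon\overline\bC\to\overline\bC$ be a rational map of degree at least~$2$, with Julia set $J$ and critical set $\Crit$. This paper is concerned with the size of the set of points of $J$ having prescribed Lyapunov exponents. A few points can behave differently from all others. They form the set $\Sigma$, the union of all finite forward invariant sets $\Sigma'\subset J$ satisfying
\begin{equation}\label{e.exc}
 f^{-1}(\Sigma')\setminus\Sigma'\subset\Crit ,
\end{equation}
and $f$ is called \emph{exceptional} if $\Sigma\neq\emptyset$, see \cite{MS,GPRR}. It is known that $\card\Sigma\le4$. We only need that $\Sigma$ is countable, which is clear because its points have finite orbits.

\subsection{Main results}

For $x\in J$ let $\underline\chi(x)$ and $\overline\chi(x)$ be the lower and upper limits of $\frac1n\log|(f^n)'(x)|$, and write $\chi(x)$ when they agree. Put
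\[
 \cL(\alpha,\beta)\eqdef\{x\in J\colon \underline\chi(x)=\alpha,\ \overline\chi(x)=\beta\},
 \qquad \cL(\alpha)\eqdef\cL(\alpha,\alpha).
\]
Among the $f$-invariant Borel probability measures on $J$, let $\cM_E$ denote the ergodic ones, $\widetilde\cM$ the non-atomic ones, and $\widetilde\cM_E$ those that are both. With $\chi(\mu)\eqdef\int\log|f'|\,d\mu$, put
\[
 \alpha^-\eqdef\inf_{\mu\in\cM_E}\chi(\mu),\qquad
 \widetilde\alpha^+\eqdef\sup_{\mu\in\widetilde\cM_E}\chi(\mu).
\]
The \emph{hidden pressure} of $\varphi_t\eqdef-t\log|f'|$ and its transform are
\[
 \widetilde P(\varphi_t)\eqdef\sup_{\mu\in\widetilde\cM}\big(h_\mu(f)-t\chi(\mu)\big),
 \qquad
 \widetilde F(\alpha)\eqdef\frac1\alpha\inf_{t\in\bR}\big(\widetilde P(\varphi_t)+t\alpha\big),
\]
where $\alpha>0$, and $\widetilde F(0)\eqdef\lim_{\alpha\to0+}\widetilde F(\alpha)$. We write $\dimH$ for Hausdorff dimension, with $\dimH\emptyset=0$.

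\begin{theorem}\label{main}
Let $f$ be a rational map of degree at least $2$.
\begin{enumerate}
\item[1.] If $0\le\alpha\le\beta\le\widetilde\alpha^+$, then
\[
 \dimH\cL(\alpha,\beta)\ge\min\{\widetilde F(\alpha),\widetilde F(\beta)\}.
\]
In particular, $\dimH\cL(0)\ge\widetilde F(0)$.
\item[2.] If in addition $\beta>0$, then
\[
 \dimH\cL(\alpha,\beta)\le\dimH\{x\in J\colon\overline\chi(x)=\beta\}\le\max\{0,\widetilde F(\beta)\}.
\]
\item[3.] If $\alpha\in[\alpha^-,\widetilde\alpha^+]\setminus\{0\}$, then $\dimH\cL(\alpha)=\widetilde F(\alpha)\ge0$.
\item[4.] The sets $\{x\in J\colon-\infty<\chi(x)<\alpha^-\}$ and $\{x\in J\setminus\Sigma\colon\overline\chi(x)>\widetilde\alpha^+\}$ are empty, and
\[
 \dimH\{x\in J\colon0<\overline\chi(x)<\alpha^-\}=0 .
\]
\end{enumerate}
\end{theorem}

This is the main theorem of Gelfert, Przytycki, Rams, and Rivera-Letelier \cite[Theorem~1]{GPRR}. The upper bound is written there as $\max_{\alpha\le q\le\beta}\widetilde F(q)$, which follows from parts 2 and 3 whenever $\beta\ge\alpha^-$ and $\beta>0$. In the two remaining cases that formula cannot be taken literally. For $\beta<\alpha^-$ it equals $-\infty$ and has to be read as $0$, as in the estimate proved in \cite[Section~5.2]{GPRR}; this case is contained in part~4. For $\alpha=\beta=0$ only the lower bound is proved in \cite{GPRR}, and the upper bound is false in general, see the remark in Section~\ref{s.upper}.

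Non-exceptional maps were treated earlier in \cite{GPR1}. The later paper \cite{GPR2} deals with interval maps, with related results for rational maps, and also strengthens the upper bound for irregular points. Our contribution is the proof, and we claim no priority for the form of part~2.

The proof in \cite{GPR1,GPRR} has three separate parts. The lower bound uses Katok's horseshoes and bridges between them. The upper bound uses conformal measures from \cite{MS,PRS2}, a hidden tree pressure, $\sigma$-finite conformal measures, and a pullback analysis of non-conical points. The range of the exponents is found by the shadowing technique of \cite{PRS1} and a study of orbits passing near $\Sigma$. None of these results is used here. In their place we use one closing lemma (Lemma~\ref{l.close}), which is proved by compactness and requires no control of the critical orbits.

Several of our ideas have earlier sources. Rescaling to a non-constant limit, and choosing the scale by maximizing a weighted quantity, go back to Zalcman \cite{Z}. Such limits are behind the conical points of Lyubich and Minsky \cite{LM}. The dimension of conical sets is studied in \cite{P2}, and pullbacks of bounded degree at points with $\overline\chi>0$ are obtained in \cite{LPS}. Our selection of scales is akin to the Pliss lemma, applied to radii instead of times. Closing inverse branches into an iterated function system is a familiar device, see \cite{PRS2}. The concatenation in Section~\ref{s.lower} is a Moran construction, as in \cite{GR,GPR1}.

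In Section~\ref{s.disk} we reduce the problem to a single disk. In Section~\ref{s.time} we introduce expansion times and prove the closing lemma. In Section~\ref{s.horse} we show that $q\widetilde F(q)$ is the entropy carried by horseshoes with exponent close to $q$. Theorem~\ref{main} is deduced in Section~\ref{s.proof}.

\section{Exceptional points and a reference disk}\label{s.disk}

We use the following textbook facts \cite{M}. The set $J$ is perfect, and repelling periodic points are dense in it. If an open set $U$ meets $J$, then $J\subset f^n(U)$ for all large $n$; hence the backward orbit of any point of $J$ is dense in $J$. A point is in $J$ if and only if the derivatives of the iterates are unbounded on each of its neighborhoods (Marty's criterion). We also use the mass distribution principle \cite{F}: if $\nu$ is a Borel probability measure and $\liminf_{r\to0}\log\nu(B(x,r))/\log r\ge s$ almost everywhere, then every set of full measure has dimension at least $s$.

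Beyond textbook material, the proof relies on two results. The first is Przytycki's inequality \cite{P1}: $\chi(\mu)\ge0$ for every invariant probability measure on $J$. In particular, $\log|f'|$ is integrable. The second is the Brin--Katok formula \cite{BK}: if $\mu\in\widetilde\cM_E$, then for $\mu$-almost every $x$,
\begin{equation}\label{e.BK}
 \lim_{\delta\to0}\,\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\delta))=h_\mu(f),
\end{equation}
where $B_n(x,\delta)\eqdef\{y\colon\dist(f^k(x),f^k(y))<\delta\text{ for }0\le k<n\}$.

A \emph{branch of $f^{-n}$} on a disk is a holomorphic map $\phi$ with $f^n\circ\phi=\mathrm{id}$. Branches are univalent, and distinct branches of $f^{-n}$ on the same disk have disjoint images. We write $\bD_R\eqdef\{|z|<R\}$ and $\bD\eqdef\bD_1$.

There are infinitely many repelling cycles, so one of them is disjoint from the forward orbits of the critical points. Let $\ell$ be its period. After a M\"obius conjugacy we may assume that $0$ belongs to this cycle, and that the branch $\gamma$ of $f^{-\ell}$ fixing $0$ maps $\bD_4$ into itself, with $\gamma^k\to0$ uniformly. Put
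\[
 J_0\eqdef J\cap\bD .
\]
Distances, balls, and norms of derivatives will refer to a smooth conformal metric on $\overline\bC$ that is Euclidean on $\bD_4$. Lyapunov exponents do not depend on this choice. The function $|f'|$ is Lipschitz; let $L$ be a Lipschitz constant and let $\Lambda\eqdef\max|f'|>1$.

\begin{lemma}\label{l.disk}
\begin{enumerate}
\item[1.] If an open set $U$ meets $J$, then for every large $n$ some branch of $f^{-n}$ maps $\bD_4$ into $U$.
\item[2.] For every $x\in J\setminus\Sigma$ there are $k,n\ge0$ and $y\in J_0$ such that $f^k(x)=f^n(y)$ and $(f^n)'(y)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each large $m$ the set $U$ contains a point of $f^{-m}(0)$, and this point is not critical for $f^m$. So a branch $\psi$ of $f^{-m}$ maps a neighborhood of $0$ into $U$, and $\psi\circ\gamma^k$ is defined on $\bD_4$ for all large $k$. Using $\ell$ consecutive values of $m$ we get part~1.

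Let $S$ be the set of points of $J$ that are not of the form $f^n(y)$ with $y\in J_0$ and $(f^n)'(y)\neq0$. If $J\subset f^n(\bD)$, then $S$ consists of critical values of $f^n$, so $S$ is finite. By the chain rule, $f^{-1}(S)\subset S\cup\Crit$. Hence the points whose whole forward orbit lies in $S$ form a finite forward invariant set satisfying \eqref{e.exc}. This set is contained in $\Sigma$, which is part~2.
\end{proof}

\begin{corollary}\label{c.red}
Let $Y=\{x\in J\colon(\underline\chi(x),\overline\chi(x))\in Q\}$ for some set $Q$, and suppose that $\overline\chi>-\infty$ on $Y$. Then $\dimH Y=\dimH(Y\cap J_0)$. If $Y\cap J_0=\emptyset$, then $Y\subset\Sigma$.
\end{corollary}

\begin{proof}
The orbit of a point $x\in Y\setminus\Sigma$ avoids $\Crit$, so the point $y$ of Lemma~\ref{l.disk} has the same lower and upper exponents as $x$. Thus
\[
 Y\setminus\Sigma\subset\bigcup_{k,n\ge0}f^{-k}\big(f^n(Y\cap J_0)\big).
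\]
Images and preimages under $f$ preserve dimension, and $\Sigma$ is countable.
\end{proof}

\section{Expansion times}\label{s.time}

For $x\in J$ and $0<r\le1$ define the \emph{expansion time}
\[
 \tau(x,r)\eqdef\min\Big\{n\ge0\colon r\sup_{B(x,r)}|(f^n)'|>1\Big\}.
\]
It is finite by Marty's criterion, and $\tau(x,r)>\log(1/r)/\log\Lambda\ge0$. It is also monotone:
\begin{equation}\label{e.mono}
 \tau(y,r')\ge\tau(x,r)\quad\text{if } r'\le r\text{ and }B(y,r')\subset B(x,r).
\end{equation}
The \emph{lower} and \emph{upper expansion rates} are
\[
 \underline\lambda(x)\eqdef\liminf_{r\to0}\frac{\log(1/r)}{\tau(x,r)},\qquad
 \overline\lambda(x)\eqdef\limsup_{r\to0}\frac{\log(1/r)}{\tau(x,r)}.
\]
They lie in $[0,\log\Lambda]$, and by \eqref{e.mono} they can be computed along any geometric sequence of radii tending to $0$. We abbreviate $T_j(x)\eqdef\tau(x,e^{-j})$.

\begin{lemma}\label{l.rate}
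For every $x\in J$ we have $\overline\chi(x)\le\overline\lambda(x)\le\overline\lambda(f(x))$. If $\chi(x)$ exists and is finite, then $\underline\lambda(x)=\overline\lambda(x)=\chi(x)$; in particular, $\chi(x)\ge0$.
\end{lemma}

\begin{proof}
Put $A_n\eqdef|(f^n)'(x)|$. If $q>0$ and $A_n>e^{qn}$, then $\tau(x,e^{-qn})\le n$. This gives $\overline\chi(x)\le\overline\lambda(x)$ and $\underline\chi(x)\le\underline\lambda(x)$. Since $f(B(x,r/\Lambda))\subset B(f(x),r)$, the chain rule gives $\tau(f(x),r)\le\tau(x,r/\Lambda)-1$, and so $\overline\lambda(x)\le\overline\lambda(f(x))$.

Now let $\chi(x)$ be finite, so that all $A_n$ are positive. We use a standard distortion estimate (compare \cite{T}): if
\begin{equation}\label{e.dist}
 4Lr\sum_{i<n}A_i^2/A_{i+1}\le1,
\end{equation}
then $|(f^k)'|\le2A_k$ on $B(x,r)$ for every $k\le n$. Indeed, suppose this holds for all indices $i<k$, and let $y\in B(x,r)$. Then $\dist(f^i(y),f^i(x))\le2rA_i$ for $i<k$, and hence
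\[
 |(f^k)'(y)|\le\prod_{i<k}\Big(\frac{A_{i+1}}{A_i}+2LrA_i\Big)
 \le A_k\exp\Big(2Lr\sum_{i<k}\frac{A_i^2}{A_{i+1}}\Big)\le2A_k .
\]
Both $A_i$ and $A_i^2/A_{i+1}$ are of the form $e^{i\chi(x)+o(i)}$. If $\chi(x)<0$, a single $r>0$ satisfies \eqref{e.dist} for all $n$. The derivatives of the iterates are then bounded on $B(x,r)$, contrary to $x\in J$. So $\chi(x)\ge0$. If $q>\chi(x)$ and $n$ is large, then $r=e^{-qn}$ satisfies \eqref{e.dist}, and $2rA_k\le1$ for all $k\le n$. Thus $\tau(x,e^{-qn})>n$, and $\overline\lambda(x)\le q$.
\end{proof}

Given $K\ge0$, we say that a scale $r\in(0,1]$ is \emph{$K$-doubling} at $x\in J_0$ if
\[
 \tau(x,r/2)\le\tau(x,r)+K .
\]
Let $\cG_K$ be the family of holomorphic maps $g\colon\bD\to\overline\bC$ such that
\[
 g(0)\in J,\qquad \sup_{\bD}|g'|\le\Lambda,\qquad \max_{|z|\le1/2}|g'(z)|\ge\Lambda^{-K}.
\]
By the Arzel\`a--Ascoli theorem $\cG_K$ is compact for locally uniform convergence. It contains no constant map.

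\begin{lemma}\label{l.comp}
If $r$ is $K$-doubling at $x\in J_0$, then $g_{x,r}(z)\eqdef f^{\tau(x,r)}(x+rz)$ belongs to $\cG_K$.
\end{lemma}

\begin{proof}
Let $n=\tau(x,r)$ and $m=\tau(x,r/2)$. On $B(x,r)$ we have $r|(f^{n-1})'|\le1$, so $|g_{x,r}'|\le\Lambda$. At some point of $B(x,r/2)$ we have $r|(f^m)'|>2$. As $n\le m\le n+K$, at this point $r|(f^n)'|\ge\Lambda^{-K}$.
\end{proof}

\begin{lemma}[Closing lemma]\label{l.close}
For every $K$ there is an integer $N\ge0$ with the following property. If $r$ is $K$-doubling at $x\in J_0$, then there are two distinct branches $\phi\colon\bD_3\to B(x,r)$ of $f^{-(\tau(x,r)+N)}$, each satisfying
\[
 \Lambda^{-N-1}r\le|\phi'|\le r\quad\text{on }\bD_3 .
\]
\end{lemma}

\begin{proof}
Let $g_0\in\cG_K$. The open set $g_0(\bD)$ meets $J$, so it contains uncountably many points of $J$. Take two of them that are not critical values of $g_0$. By Rouch\'e's theorem there are disjoint disks $U_1$, $U_2$ around them on which every $g$ close to $g_0$ has holomorphic right inverses $U_i\to\bD$. By Lemma~\ref{l.disk}, for every large $N$ there are branches $\bD_4\to U_i$ of $f^{-N}$. Composing, we see that for all large $N$ and all $g$ in a fixed neighborhood of $g_0$, the map $f^N\circ g$ has two distinct holomorphic right inverses $\psi\colon\bD_4\to\bD$. Finitely many such neighborhoods cover $\cG_K$, so one $N$ serves all $g\in\cG_K$.

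On $\bD_3$ we have $|\psi'|\le1$ by Cauchy's estimate, and $|\psi'|\ge\Lambda^{-N-1}$ by the chain rule. It remains to take $g=g_{x,r}$ and $\phi=x+r\psi$.
\end{proof}

\section{Horseshoes and hidden pressure}\label{s.horse}

Let $q\in\bR$ and $\e>0$. A \emph{$(q,\e)$-horseshoe} of order $n\ge1$ is a set $\cA$ of at least two branches $\phi\colon\bD_3\to\bD_2$ of $f^{-n}$, each satisfying
\[
 e^{-n(q+\e)}\le|\phi'|\le e^{-n(q-\e)}\quad\text{on }\bD_3 .
\]
Its \emph{entropy} is $\frac1n\log\card\cA\in(0,\log\deg f]$. Let $H_\e(q)$ be the supremum of the entropies of all $(q,\e)$-horseshoes, or $-\infty$ if there are none, and put
\[
 H(q)\eqdef\inf_{\e>0}H_\e(q)=\lim_{\e\to0}H_\e(q),\qquad I\eqdef\{q\colon H(q)\ge0\}.
\]
Outside $I$ we have $H=-\infty$. Our aim in this section is to identify $H$ and $I$.

By the Schwarz lemma, every holomorphic map $\bD_3\to\bD_2$ contracts the hyperbolic metric of $\bD_3$ by the factor $2/3$. So, for any sequence $\phi_1,\phi_2,\ldots$ of members of horseshoes, the derivatives of $\phi_1\circ\dots\circ\phi_i$ tend to $0$ uniformly on $\overline{\bD}_2$, and the nested sets $\phi_1\circ\dots\circ\phi_i(\overline{\bD}_2)$ shrink to a point. We call it the point \emph{coded} by the sequence. It lies in $J$ by Marty's criterion.

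\begin{lemma}\label{l.H}
The function $H$ is upper semicontinuous and concave. Moreover, $I\subset[\alpha^-,\widetilde\alpha^+]$, and $H(q)-tq\le\widetilde P(\varphi_t)$ for all $q,t\in\bR$.
\end{lemma}

\begin{proof}
A $(q',\e)$-horseshoe is a $(q,\e+|q-q'|)$-horseshoe, which gives semicontinuity. Let $\cA$ be a $(q,\e)$-horseshoe of order $n$, and $\cA'$ a $(q',\e)$-horseshoe of order $n'$. The compositions of $n'$ members of $\cA$ followed by $n$ members of $\cA'$ form a $(\frac{q+q'}2,\e)$-horseshoe of order $2nn'$, whose entropy is the mean of the two entropies. So $H$ is midpoint concave and, being upper semicontinuous, concave.

The coding map $\cA^{\mathbb N}\to J$ is continuous and injective, and it conjugates the shift to $f^n$. Let $\nu$ be the image of the uniform Bernoulli measure. Then $\mu=\frac1n\sum_{i<n}f^i_*\nu$ belongs to $\widetilde\cM_E$, and
\[
 h_\mu(f)=\frac1n\log\card\cA,\qquad|\chi(\mu)-q|\le\e .
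\]
The remaining assertions follow by letting $\e\to0$.
\end{proof}

The next proposition produces horseshoes from points. For $q>0$ put
\[
 Z(q)\eqdef\{x\in J_0\colon\underline\lambda(x)\le q\le\overline\lambda(x)\}.
\]

\begin{proposition}\label{p.cover}
If $q>0$ and $Z(q)\ne\emptyset$, then $q\in I$ and $\dimH Z(q)\le H(q)/q$.
\end{proposition}

\begin{proof}
Fix $\e\in(0,q)$, and put $a\eqdef1/(q+\e)$ and $b\eqdef1/(q-\e)$. For integers $j\ge1$ and $m\in[aj,b(j+1)]$, let $X_{j,m}$ be the set of $x\in J_0$ such that $T_j(x)=m$ and $e^{-j}$ is $b$-doubling at $x$. Let $X_j\eqdef\bigcup_mX_{j,m}$.

We claim that every $x\in Z(q)$ belongs to $X_j$ for infinitely many $j$. Since $\underline\lambda(x)\le q$, there are arbitrarily large $i$ with $T_i(x)\ge ai$. Since $\overline\lambda(x)\ge q$, we have $\liminf_jT_j(x)/j<b$. So, for such an $i$, the inequality
\[
 T_j(x)\ge ai+b(j-i)
\]
holds for $j=i$ and fails for some larger $j$. Choose $j\ge i$ such that it holds for $j$ and fails for $j+1$. Then
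\[
 aj\le T_j(x)\le T_{j+1}(x)<b(j+1)\quad\text{and}\quad T_{j+1}(x)<T_j(x)+b .
\]
As $\tau(x,e^{-j}/2)\le T_{j+1}(x)$, we get $x\in X_j$, proving the claim.

Suppose that $X_{j,m}\neq\emptyset$, and let $Y$ be a maximal subset of it with mutual distances at least $2e^{-j}$. The disks $B(y,e^{-j})$, $y\in Y$, are disjoint and contained in $\bD_2$. Lemma~\ref{l.close} with $K=b$ therefore gives $2\card Y$ distinct branches $\phi\colon\bD_3\to\bD_2$ of $f^{-(m+N)}$ with
\[
 j\le-\log|\phi'|\le j+(N+1)\log\Lambda .
\]
Since $aj\le m\le b(j+1)$, they form a $(q,2\e)$-horseshoe once $j$ exceeds a bound independent of $m$. By the claim this situation occurs, so $h\eqdef H_{2\e}(q)>0$. Moreover, $\card Y\le e^{(m+N)h}$ for all large $j$. Summing over $m$, we see that $X_j$ is covered by $O(je^{jbh})$ disks of radius $2e^{-j}$. For $s>bh$ the series $\sum_jje^{jbh}e^{-js}$ converges, so the claim yields $\dimH Z(q)\le bh=H_{2\e}(q)/(q-\e)$. Now let $\e\to0$.
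\end{proof}

A repelling periodic point $p\in J_0$ lies in $Z(\chi(p))$ by Lemma~\ref{l.rate}, so $\chi(p)\in I$. With Lemma~\ref{l.H}, this shows that $I$ is a nonempty compact interval.

\begin{lemma}\label{l.min}
If $x\in J$ has a finite exponent $\chi(x)$, then $\chi(x)\ge\min I$.
\end{lemma}

\begin{proof}
Suppose that $\chi(x)<q<\min I$. By Lemma~\ref{l.rate} we have $q>0$, and $\overline\lambda<q$ at all iterated preimages of $x$. On the other hand, $\underline\lambda(p)=\chi(p)>q$ at all repelling periodic points $p\in J_0$. Both kinds of points are dense in $J_0$. Given $y\in J_0$ and $j\ge1$, by \eqref{e.mono} all $z\in J_0$ close to $y$ satisfy $T_{j-1}(y)\le T_j(z)\le T_{j+1}(y)$. Hence, for every $i\ge1$, each of the sets
\[
 \bigcup_{j\ge i}\{z\in J_0\colon qT_j(z)>j\},\qquad
 \bigcup_{j\ge i}\{z\in J_0\colon qT_j(z)<j\}
\]
contains an open dense subset of $J_0$. By Baire's theorem some point belongs to all these sets, and thus to $Z(q)$. Proposition~\ref{p.cover} gives $q\in I$, a contradiction.
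\end{proof}

\begin{proposition}\label{p.legendre}
We have $I=[\alpha^-,\widetilde\alpha^+]$, and $\widetilde F(q)=H(q)/q$ for every $q>0$.
\end{proposition}

\begin{proof}
For $\mu\in\cM_E$, Birkhoff's theorem gives $\chi(x)=\chi(\mu)\in[0,\infty)$ almost everywhere. So Lemmas~\ref{l.H} and~\ref{l.min} imply $\min I=\alpha^-$. We next show that
\begin{equation}\label{e.hH}
 h_\mu(f)\le H(\chi(\mu))\quad\text{for every }\mu\in\widetilde\cM_E .
\end{equation}
Write $\chi=\chi(\mu)$. By the definition of $\tau$, for $\delta\le1$ we have
\[
 B(x,\delta r)\subset B_{\tau(x,r)}(x,\delta).
\]
By Lemma~\ref{l.rate}, $\log(1/r)/\tau(x,r)\to\chi$ for almost every $x$. Together with \eqref{e.BK} this gives, for every $q>\chi$ and almost every $x$,
\[
 \liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge\frac{h_\mu(f)}q .
\]
As $\cL(\chi)$ has full measure, the mass distribution principle yields
\[
 h_\mu(f)\le\chi\cdot\dimH\cL(\chi).
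\]
If $\chi=0$, then $h_\mu(f)=0$ and $0=\alpha^-\in I$, so \eqref{e.hH} holds. Suppose that $\chi>0$. Since $\mu(\Sigma)=0$, Corollary~\ref{c.red} shows that $\cL(\chi)\cap J_0$ is nonempty and has the same dimension as $\cL(\chi)$. It is contained in $Z(\chi)$ by Lemma~\ref{l.rate}, so \eqref{e.hH} follows from Proposition~\ref{p.cover}.

By \eqref{e.hH}, $\chi(\mu)\in I$ for all $\mu\in\widetilde\cM_E$, and so $\max I=\widetilde\alpha^+$. Almost every ergodic component of a measure in $\widetilde\cM$ gives zero mass to the countable set of periodic points, and is therefore non-atomic. Entropy and exponent are the integrals of their values on the components. Hence the supremum defining $\widetilde P$ may be taken over $\widetilde\cM_E$, and \eqref{e.hH} and Lemma~\ref{l.H} give
\[
 \widetilde P(\varphi_t)=\sup_{q\in\bR}\big(H(q)-tq\big).
\]
Since $H$ is concave and upper semicontinuous, Legendre--Fenchel duality turns this into $H(q)=\inf_t\big(\widetilde P(\varphi_t)+tq\big)$.
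\end{proof}

In particular, the limit defining $\widetilde F(0)$ exists: $H(q)/q$ equals $-\infty$ for small $q>0$ if $\alpha^->0$, and it is monotone by concavity if $\alpha^-=0$.

\section{Proof of the main result}\label{s.proof}

We prove part 1 of Theorem~\ref{main} in Section~\ref{s.lower}, parts 2 and 3 in Section~\ref{s.upper}, and part 4 in Section~\ref{s.complete}.

\subsection{Lower bound}\label{s.lower}

All horseshoes are defined on the same disk, so they can be concatenated freely. Let $0<s<\min\{\widetilde F(\alpha),\widetilde F(\beta)\}$; if there is no such $s$, there is nothing to prove. By Proposition~\ref{p.legendre} there are numbers $q_k>0$ with $H(q_k)>sq_k$ that tend to $\alpha$ along odd $k$ and to $\beta$ along even $k$. By the definition of $\widetilde F(0)$, this also holds when $\alpha$ or $\beta$ is $0$. Choose $\e_k\to0$ and $(q_k,\e_k)$-horseshoes $\cA_k$, of orders $n_k$, with entropies greater than $s(q_k+\e_k)$. With $\rho_k\eqdef e^{-n_k(q_k+\e_k)}<1$ we have
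\begin{equation}\label{e.Ak}
 \card\cA_k\ge\rho_k^{-s},\qquad|\phi'|\ge\rho_k\quad\text{for all }\phi\in\cA_k .
\end{equation}
Choose positive integers $N_k$ inductively so that
\[
 N_kn_k\ge k\Big(n_{k+1}+\sum_{l<k}N_ln_l\Big)\quad\text{and}\quad\rho_k^{N_k}\le\rho_{k+1}^{\,k}.
\]
Let $k(1),k(2),\ldots$ be the sequence consisting of $N_1$ ones, then $N_2$ twos, and so on. Put $m_i\eqdef n_{k(1)}+\dots+n_{k(i)}$ and $R_i\eqdef\rho_{k(1)}\cdots\rho_{k(i)}$. The choice of $N_k$ ensures that
\begin{equation}\label{e.slow}
 m_{i+1}/m_i\to1\quad\text{and}\quad\log R_{i+1}/\log R_i\to1 .
\end{equation}
Let $X\subset J$ be the compact set of points coded by sequences with $\phi_i\in\cA_{k(i)}$ for all $i$. Let $\nu$ be the distribution of the coded point when the $\phi_i$ are chosen independently and uniformly.

For $x\in X$ we have
\[
 \frac1{m_i}\log|(f^{m_i})'(x)|=\frac1{m_i}\sum_{l\le i}n_{k(l)}q_{k(l)}+o(1).
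\]
The averages on the right accumulate only in $[\alpha,\beta]$, and for $i=N_1+\dots+N_k$ they equal $q_k+o(1)$. So their lower and upper limits are $\alpha$ and $\beta$. For $m_i\le n\le m_{i+1}$ we have
\[
 \Lambda^{m_i-m_{i+1}}|(f^{m_{i+1}})'(x)|\le|(f^n)'(x)|\le\Lambda^{m_{i+1}-m_i}|(f^{m_i})'(x)|,
\]
so by \eqref{e.slow} the intermediate times do not change these limits. Thus $X\subset\cL(\alpha,\beta)$.

Let $x\in X$ be coded by $(\phi_i)$, and put $\Phi=\phi_1\circ\dots\circ\phi_i$. Then $x\in\Phi(\overline\bD_2)$ and $|\Phi'|\ge R_i$; in particular, $R_i\to0$. By Koebe's one-quarter theorem, $B(x,R_i/4)\subset\Phi(\bD_3)$. Different choices of $(\phi_1,\dots,\phi_i)$ give disjoint sets $\Phi(\bD_3)$, so by \eqref{e.Ak},
\[
 \nu\big(B(x,R_i/4)\big)\le\prod_{l\le i}\frac1{\card\cA_{k(l)}}\le R_i^s .
\]
By \eqref{e.slow} and the mass distribution principle, $\dimH X\ge s$. This proves part~1.

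\subsection{Upper bound}\label{s.upper}

To apply Proposition~\ref{p.cover} to irregular points, we must discard those at which the derivative grows more slowly than small disks do. After rescaling, such points cluster at the finitely many critical points of a limit map, and we show that a set of positive dimension cannot do this.

\begin{proposition}\label{p.null}
The set $W\eqdef\{x\in J_0\colon0<\overline\chi(x)<\underline\lambda(x)\}$ has Hausdorff dimension zero.
\end{proposition}

\begin{proof}
Given $0<a<b$ and $C>0$, let $E$ be the set of $x\in J_0$ such that
\begin{equation}\label{e.E}
 |(f^n)'(x)|\le Ce^{an}\ \text{ for all }n\ge0,\qquad
 e^{b\tau(x,r)}\le C/r\ \text{ for all }r\in(0,1].
\end{equation}
Countably many such sets cover $W$, so it suffices to prove $\dimH E=0$. Suppose that $\dimH E>2s>0$. Let $\kappa(A)$ be the $2s$-dimensional Hausdorff content of $A\cap E$, that is, the infimum of $\sum_i(\diam U_i)^{2s}$ over all countable covers $\{U_i\}$ of $A\cap E$. The set function $\kappa$ is monotone and subadditive, and $\kappa(E)>0$. For $x\in E$ and $r\in(0,1]$ put
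\[
 \Psi(x,r)\eqdef\kappa\big(B(x,r/4)\big)\Big(\frac{e^{b\tau(x,r)}}r\Big)^s .
\]
By \eqref{e.E} we have $\Psi\le C^s$. For each $r$, finitely many disks $B(x,r/4)$ with $x\in E$ cover $E$, so $\Psi(\cdot,r)$ is not identically zero. Hence for each $k\ge1$ the supremum of $\Psi$ over $E\times(0,1/k]$ is positive and finite. Choose $(x_k,r_k)$ in this set at which $\Psi$ is at least half of the supremum, and put
\[
 D_k\eqdef B(x_k,r_k/4),\qquad K_k\eqdef\tau(x_k,r_k/2)-\tau(x_k,r_k)\ge0 .
\]
Then $\kappa(D_k)>0$. We claim that for $0<\theta\le1/4$,
\begin{equation}\label{e.spread}
 \kappa(A)\le2\,\theta^se^{-sbK_k}\kappa(D_k)\quad\text{if }A\subset D_k\text{ and }\diam A<\theta r_k/4 .
\end{equation}
Indeed, we may assume that there is a point $y\in A\cap E$. Then $A\subset B(y,\theta r_k/4)$. Also $B(y,\theta r_k)\subset B(x_k,r_k/2)$, so $\tau(y,\theta r_k)\ge\tau(x_k,r_k)+K_k$ by \eqref{e.mono}. Now \eqref{e.spread} follows from $\Psi(y,\theta r_k)\le2\Psi(x_k,r_k)$.

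The disk $D_k$ is the union of a bounded number of sets of diameter less than $r_k/16$. So \eqref{e.spread} with $\theta=1/4$ shows that the sequence $(K_k)$ is bounded. By Lemma~\ref{l.comp}, along a subsequence the maps $g_k\eqdef g_{x_k,r_k}$ converge to a non-constant holomorphic map $g$ on $\bD$. Let $M\ge0$ be the number of critical points of $g$ in $\overline\bD_{1/4}$, and fix $\theta\in(0,1/4]$ with $2M\theta^s<1$.

If $x_k+r_kz\in E\cap D_k$, then \eqref{e.E} gives
\[
 |g_k'(z)|\le Cr_ke^{a\tau(x_k,r_k)}\le Cr_k(C/r_k)^{a/b},
\]
which tends to $0$ as $k\to\infty$. So, for large $k$ in the subsequence, every such $z$ is within distance $\theta/10$ of one of those $M$ critical points. Thus $E\cap D_k$ is covered by $M$ subsets of $D_k$ of diameter less than $\theta r_k/4$. By \eqref{e.spread} we get $\kappa(D_k)\le2M\theta^s\kappa(D_k)<\kappa(D_k)$, a contradiction.
\end{proof}

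Let $\beta>0$. Since $\overline\chi\le\overline\lambda$ by Lemma~\ref{l.rate}, we have
\begin{equation}\label{e.incl}
 \{x\in J_0\colon\overline\chi(x)=\beta\}\subset Z(\beta)\cup W .
\end{equation}
Corollary~\ref{c.red} and Propositions~\ref{p.cover}, \ref{p.legendre}, and~\ref{p.null} now give part~2. By Proposition~\ref{p.legendre}, $\widetilde F\ge0$ on $[\alpha^-,\widetilde\alpha^+]\setminus\{0\}$, so part~3 follows from parts 1 and~2.

\begin{remark*}
The inequality $\dimH\cL(0)\ge\widetilde F(0)$ can be strict. The points coded by a single $(q,\e)$-horseshoe of entropy $h$ lie in a hyperbolic set, whose dimension is at least $h/(q+\e)$ by the estimate of Section~\ref{s.lower}. Hence $\widetilde F$ never exceeds the hyperbolic dimension of $f$, the supremum of the dimensions of its hyperbolic sets. Avila and Lyubich \cite{AL} constructed quadratic polynomials with hyperbolic dimension less than $2$ and Julia set of positive area. For a quadratic polynomial whose Julia set has positive area, almost every point of $J$ has exponent $0$ by \cite[Theorem~1.4]{LPS}. For these maps, $\widetilde F(0)<2=\dimH\cL(0)$.
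\end{remark*}

\subsection{Completeness of the spectrum}\label{s.complete}

Recall that $I=[\alpha^-,\widetilde\alpha^+]$. By Lemma~\ref{l.min}, no $x\in J$ satisfies $-\infty<\chi(x)<\alpha^-$.

If $x\in J_0$ and $\overline\chi(x)>0$, then $q\eqdef\overline\lambda(x)\ge\overline\chi(x)$ is positive and $x\in Z(q)$. By Proposition~\ref{p.cover} we have $q\in I$, so $\overline\chi(x)\le\widetilde\alpha^+$. As $\widetilde\alpha^+\ge0$, the set $\{x\in J\colon\overline\chi(x)>\widetilde\alpha^+\}$ misses $J_0$. By Corollary~\ref{c.red} it is contained in $\Sigma$.

Finally, if $0<\beta<\alpha^-$, then $Z(\beta)=\emptyset$ by Proposition~\ref{p.cover}. So \eqref{e.incl} shows that $\{x\in J_0\colon0<\overline\chi(x)<\alpha^-\}\subset W$. By Proposition~\ref{p.null} and Corollary~\ref{c.red}, the set $\{x\in J\colon0<\overline\chi(x)<\alpha^-\}$ has dimension zero. This proves part~4, and with it Theorem~\ref{main}.\qed

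\end{document}
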